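# Open dynamical systems form a wiring-diagram algebra: a proof by one elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vagner, Spivak and Lerman proved that wiring diagrams form a symmetric monoidal category and that open dynamical systems, smooth or linear, form algebras over it. We derive the whole theorem from one elimination of a variable. Each diagram and each system is replaced by the relation that its equations define. The elimination shows that nesting and interconnection both become composition of relations. The axioms are then inherited from sets and relations, and closure under composition follows by reversing the wires.

## 1. Previous proofs and what is new

The theorem is due to Vagner, Spivak and Lerman [1, Propositions 3.11, 4.5, 5.5 and Remark 5.6]. Their proof has four separate parts:

- a decomposition of the ports, to show that a composite diagram is bijective;
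- a string-diagram calculation for associativity;
- a diagram chase for smooth systems;
- a block-matrix calculation for linear systems.

The unit laws, the functoriality of the monoidal product and the coherence axioms are left to the reader.

Spivak [2] treats several further kinds of systems and allows wires to split. Yau [3] describes the operad and the algebra by generators and relations. Lerman [4] proves a related theorem in which interconnection is precomposition and the state space is part of the interface.

The simplest proof I know in the literature uses *lenses*; see Spivak [5, Examples 2.4 and 3.6], who credits Vasilakopoulou for the link with wiring diagrams, and Myers [6]. Diagrams and systems are both lenses, and interconnection is lens composition. However, lenses compose by the same nested substitution as wiring diagrams, so their associativity and monoidal laws contain the identities to be proved. These must be checked one by one, or obtained from the monoidal Grothendieck construction [7]. To include tangent bundles, [5] applies that construction to pullback of submersions. The bijectivity required in [1] needs a further argument.

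**What is new** is a proof of the full theorem from a single lemma, whose proof is one substitution. It replaces the category of lenses by the category of sets and relations, where the laws are rules of logic for "and" and "there exists". It never expands a triple composite or a composite of monoidal products, and it uses no pullbacks or indexed categories. The same lemma gives bijectivity.

Treating systems as relations and interconnection as elimination is Willems's behavioural viewpoint [8]. Categorical versions include linear relations [9], steady-state matrices [2] and span algebras [10], and it is folklore that a lens can be read as a span. Those works use relations and spans to interpret a compositional structure that has already been built. Here we use relations to build it. This requires an encoding that loses no information, so we record velocities for systems and use Boolean signals for diagrams. I have not found this argument in the literature.

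Only definitions are taken from [1]. No cited result is used in the proof.

## 2. Definitions and statement

A *typed set* is a finite set $A$ with a manifold $\tau(a)$ attached to each element. Manifolds are drawn from a fixed small category, as in [1]. Maps of typed sets preserve types. Put $\overline A=\prod_{a\in A}\tau(a)$, and regard its points as functions on $A$. A map $q\colon A\to B$ induces the smooth map $\bar q\colon\overline B\to\overline A$, $\eta\mapsto\eta q$.

### Diagrams

A *box* is a pair $X=(X^{\rm in},X^{\rm out})$ of typed sets, whose elements are called ports. A *wiring diagram* $\varphi\colon X\to Y$ is a typed bijection
$$\varphi\colon X^{\rm in}+Y^{\rm out}\longrightarrow X^{\rm out}+Y^{\rm in}$$
that sends no port of $Y^{\rm out}$ into $Y^{\rm in}$. Its *wires* are the pairs $(a,\varphi(a))$. Its restrictions are written
$$\varphi^{\rm in}\colon X^{\rm in}\to X^{\rm out}+Y^{\rm in},\qquad \varphi^{\rm out}\colon Y^{\rm out}\to X^{\rm out}.$$

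For $\psi\colon Y\to Z$, the *composite* $\omega=\psi\bullet\varphi$ has $\omega^{\rm out}=\varphi^{\rm out}\psi^{\rm out}$, and $\omega^{\rm in}$ is
$$X^{\rm in}\xrightarrow{\varphi^{\rm in}}X^{\rm out}+Y^{\rm in}\xrightarrow{1+\psi^{\rm in}}X^{\rm out}+Y^{\rm out}+Z^{\rm in}\longrightarrow X^{\rm out}+Z^{\rm in}.$$
The last map is $\varphi^{\rm out}$ on $Y^{\rm out}$ and the identity elsewhere. On points $o\in\overline{X^{\rm out}}$ and $u\in\overline{Z^{\rm in}}$, this definition reads
$$\bar\omega^{\rm out}(o)=\bar\psi^{\rm out}\big(\bar\varphi^{\rm out}(o)\big),\qquad
\bar\omega^{\rm in}(o,u)=\bar\varphi^{\rm in}\big(o,\ \bar\psi^{\rm in}(\bar\varphi^{\rm out}(o),u)\big).\tag{1}$$

The operation $\oplus$ is disjoint union of boxes and of diagrams, and $0$ is the box with no ports. A pair of typed bijections $X^{\rm in}\cong Y^{\rm in}$, $X^{\rm out}\cong Y^{\rm out}$ gives a *relabelling* diagram, which wires each port to its counterpart. The identities, associators, unitors and symmetries are the usual relabellings of disjoint unions. We write $\mathbf W$ for all these data.

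### Systems

An *open system* $f$ on a box $Y$ consists of a typed set $S$ of state variables and smooth maps
$$f^{\rm out}\colon\overline S\to\overline{Y^{\rm out}},\qquad f^{\rm in}\colon\overline S\times\overline{Y^{\rm in}}\to T\overline S,$$
with $pf^{\rm in}(s,u)=s$, where $p\colon T\overline S\to\overline S$ is the projection. Let $\mathcal G(Y)$ be the set of these systems. For $\psi\colon Y\to Z$, the system $g=\mathcal G(\psi)f$ has the same state variables, and
$$g^{\rm out}(s)=\bar\psi^{\rm out}\big(f^{\rm out}(s)\big),\qquad
g^{\rm in}(s,u)=f^{\rm in}\big(s,\ \bar\psi^{\rm in}(f^{\rm out}(s),u)\big).\tag{2}$$
These maps are smooth and $pg^{\rm in}(s,u)=s$, so $g\in\mathcal G(Z)$.

The *product* $f\times f'\in\mathcal G(Y\oplus Y')$ has state variables $S+S'$. It is defined componentwise, using $T(\overline S\times\overline{S'})\cong T\overline S\times T\overline{S'}$. The unit $e\in\mathcal G(0)$ is the system with no state variables. We take the sum of state sets to be strictly associative and unital, like concatenation of lists (see Section 4).

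A typed bijection $S\cong S'$ induces a diffeomorphism $\theta\colon\overline S\to\overline{S'}$. Transporting a system along $\theta$ is called *renaming its state variables*. Both $\mathcal G(\psi)$ and $\times$ commute with renaming, by their definitions.

### Linear systems

Let $\mathbf W_{\rm Lin}$ consist of the boxes whose types are Euclidean spaces, with all diagrams between them. For such a box, $\mathcal L(Y)\subseteq\mathcal G(Y)$ consists of the systems with Euclidean state types that have the form $\dot s=As+Bu$ with output $Cs$, where $A,B,C$ are linear. Write $\bar\psi^{\rm in}(o,u)=Do+Eu$ and $\bar\psi^{\rm out}(o)=Fo$. The action defined in [1] is
$$\mathcal L(\psi)(A,B,C)=(A+BDC,\ BE,\ FC).\tag{3}$$

**Theorem.**

**(a)** $(\mathbf W,\oplus,0)$ is a symmetric monoidal category. This remains true with any set of types in place of manifolds.

**(b)** $\mathcal G\colon\mathbf W\to\mathbf{Set}$, with $\times$ and $e$, is a lax monoidal functor. It satisfies the symmetry axiom up to the renaming $S+S'\cong S'+S$. Systems up to renaming therefore form a lax symmetric monoidal functor, that is, an algebra over the underlying operad of $\mathbf W$.

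**(c)** The same holds for $\mathcal L\colon\mathbf W_{\rm Lin}\to\mathbf{Set}$. The inclusions $\mathcal L(Y)\subseteq\mathcal G(Y)$ form a monoidal natural transformation.

The source [1] treats canonical isomorphisms as equalities. Section 4 explains why the renaming in (b) cannot literally be omitted.

## 3. Proof

### Equations as relations

Relations $R\subseteq A\times B$ and $Q\subseteq B\times C$ compose by the rule that $a\,(QR)\,c$ if $a\,R\,b$ and $b\,Q\,c$ for some $b$. Their product is given by the rule that $(a,a')\,(R\times R')\,(b,b')$ if $a\,R\,b$ and $a'\,R'\,b'$. We identify functions with their graphs.

This is the familiar symmetric monoidal category $\mathbf{Rel}$. Composition is associative because existential quantifiers commute. It commutes with $\times$ because the two witnesses can be chosen independently. The structure isomorphisms are the usual coherent bijections between products of sets. They are natural because they only rearrange a conjunction.

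A *signal* on a box $X$ assigns a value to each port, so the set of signals is $[X]=\overline{X^{\rm in}}\times\overline{X^{\rm out}}$. A diagram $\varphi\colon X\to Y$ defines a relation $[\varphi]$ from $[X]$ to $[Y]$, and a system $f$ on $Y$ defines a relation $[f]$ from $T\overline S$ to $[Y]$:
$$\begin{aligned}
x\,[\varphi]\,y\quad&\iff\quad y^{\rm out}=\bar\varphi^{\rm out}(x^{\rm out})\ \text{ and }\ x^{\rm in}=\bar\varphi^{\rm in}(x^{\rm out},y^{\rm in}),\\
v\,[f]\,y\quad&\iff\quad y^{\rm out}=f^{\rm out}(pv)\ \text{ and }\ v=f^{\rm in}(pv,y^{\rm in}).
\end{aligned}$$
The first says that the two ends of each wire carry the same value:
$$(x^{\rm in},y^{\rm out})=(x^{\rm out},y^{\rm in})\circ\varphi.\tag{4}$$
This makes sense even if $\varphi$ is not bijective. The second says that the velocity $v$ and the signal $y$ satisfy the equations of $f$.

Identify $[X\oplus X']$ with $[X]\times[X']$. Placing diagrams or systems side by side imposes their equations on disjoint sets of variables, so
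$$[\varphi\oplus\varphi']=[\varphi]\times[\varphi'],\qquad[f\times f']=[f]\times[f'],\qquad[e]=\mathrm{id}_{\{*\}}.\tag{5}$$
The relation of a relabelling is the corresponding bijection of signals. Thus the identities, associators, unitors and symmetries of $\mathbf W$ go to those of $\mathbf{Rel}$, and so do their inverse relabellings.

### The elimination

**Lemma.** *For diagrams $\varphi\colon X\to Y$ and $\psi\colon Y\to Z$, and a system $f$ on $Y$,*
$$[\psi\bullet\varphi]=[\psi][\varphi],\qquad[\mathcal G(\psi)f]=[\psi][f].$$

*Proof.* Both $[\varphi]$ and $[f]$ have the form
$$a\,R\,y\iff y^{\rm out}=r(a)\ \text{ and }\ P(a,y^{\rm in})$$
for a function $r$ and a condition $P$. So $[\psi]R$ relates $a$ to $z$ exactly when some $y$ satisfies
$$y^{\rm out}=r(a),\qquad y^{\rm in}=\bar\psi^{\rm in}(y^{\rm out},z^{\rm in}),\qquad z^{\rm out}=\bar\psi^{\rm out}(y^{\rm out}),\qquad P(a,y^{\rm in}).$$
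The first two conditions define $y$. Substituting them into the last two leaves
$$z^{\rm out}=\bar\psi^{\rm out}(r(a)),\qquad P\big(a,\ \bar\psi^{\rm in}(r(a),z^{\rm in})\big).$$
For $R=[\varphi]$ this is $[\psi\bullet\varphi]$, by (1). For $R=[f]$ it is $[\mathcal G(\psi)f]$, by (2). $\square$

### Proof of (a)

Everything above about diagrams holds for any assignment of a set of values to each type. For this part, give every type the values $\{0,1\}$. Boolean functions separate ports, so by (4) the relation $[\varphi]$ determines $\varphi$.

*Closure.* By construction, $\omega=\psi\bullet\varphi$ preserves types and sends $Z^{\rm out}$ into $X^{\rm out}$. To see that it is bijective, exchange inputs and outputs in all three boxes. The inverse bijections $\varphi^{-1}$ and $\psi^{-1}$ are wiring diagrams $X\to Y$ and $Y\to Z$ for the reversed boxes. They have the same wires as $\varphi$ and $\psi$, read backwards, and hence the same relations. By the Lemma, $\omega'=\psi^{-1}\bullet\varphi^{-1}$ has the same relation as $\omega$. By (4), this says that
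$$\xi=\eta\,\omega\iff\eta=\xi\,\omega'$$
for all Boolean functions $\xi$ on $X^{\rm in}+Z^{\rm out}$ and $\eta$ on $X^{\rm out}+Z^{\rm in}$. Hence $\eta=\eta\,\omega\omega'$ for all $\eta$, and $\xi=\xi\,\omega'\omega$ for all $\xi$. So $\omega'$ is the inverse function of $\omega$.

*Axioms.* Each axiom of a symmetric monoidal category equates two parallel morphisms built using composition, the monoidal product, identities and structure isomorphisms. The map $\varphi\mapsto[\varphi]$ preserves all of these, and the axiom holds in $\mathbf{Rel}$. The two sides therefore have the same relation, so they are the same diagram. $\square$

### Proof of (b)

Return to signals with values in the manifolds. Given $s$ and $u$, exactly one pair $(v,y)\in[f]$ has $pv=s$ and $y^{\rm in}=u$. That pair records $f^{\rm in}(s,u)$ and $f^{\rm out}(s)$. So $S$ and $[f]$ determine $f$ whenever the input space is nonempty, and in that case it suffices to check each axiom on relations.

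By the Lemma and (5), each axiom on the left becomes the law of $\mathbf{Rel}$ on the right.

| Axiom for $\mathcal G$ | Law of $\mathbf{Rel}$ |
|---|---|
| $\mathcal G(\mathrm{id})f=f$ | $\mathrm{id}\,[f]=[f]$ |
| $\mathcal G(\psi\bullet\varphi)f=\mathcal G(\psi)\mathcal G(\varphi)f$ | $([\psi][\varphi])\,[f]=[\psi]\,([\varphi][f])$ |
| $\mathcal G(\varphi\oplus\varphi')(f\times f')=\mathcal G(\varphi)f\times\mathcal G(\varphi')f'$ | $([\varphi]\times[\varphi'])([f]\times[f'])=[\varphi][f]\times[\varphi'][f']$ |
| associativity, unit and symmetry axioms for $\times$ | naturality of the associator, unitors and symmetry |

In the first three rows the two sides have the same state set. An axiom in the last row has the form $\mathcal G(\gamma)h=h'$. Here $\gamma$ is a structure isomorphism, and $h,h'$ are the two corresponding products of systems. Naturality gives
$$[\gamma][h]=[h']\,T\theta,$$
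where $\theta$ is induced by the same rearrangement of the state sets. Thus $h'$ is $\mathcal G(\gamma)h$ renamed along $\theta$. For the associator and unitors, $\theta$ is the identity. For the symmetry, it comes from $S+S'\cong S'+S$.

Finally, suppose the empty manifold is allowed as a type, and the two systems being compared have empty input space. Then only their readouts could differ. The same argument applies with the functions $\bar\varphi^{\rm out}$ and $f^{\rm out}p$ in place of $[\varphi]$ and $[f]$. For these, the Lemma is just the left-hand equations in (1) and (2). $\square$

### Proof of (c)

For a linear system, formula (2) gives $\dot s=As+B(DCs+Eu)$ with output $FCs$. This is (3), so $\mathcal L(\psi)$ is the restriction of $\mathcal G(\psi)$. Products and renamings of linear systems are linear, and so is $e$. All operations of $\mathcal L$ are therefore restrictions of those of $\mathcal G$. Hence $\mathcal L$ inherits the axioms, and the inclusion is natural and monoidal. $\square$

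## 4. Two remarks

**Names of state variables.** The strict sum used above can be chosen on all finite sets. Fix a linear order on each finite set, taking the usual one on $\{1,\dots,n\}$. Put $S+\varnothing=\varnothing+S=S$. For nonempty $S$ and $S'$, let $S+S'$ be $\{1,\dots,|S|+|S'|\}$, listing $S$ first and then $S'$. With any other choice of disjoint unions, the proof gives the associativity and unit axioms up to the canonical renaming.

No choice of disjoint unions makes the symmetry axiom a literal equality. On the box $0$, take the systems $\dot s=0$ and $\dot s=s$, with the same single real state variable. The symmetry of $0\oplus0$ is the identity, but the two products are the distinct vector fields $(0,s_2)$ and $(s_1,0)$. So the renaming in (b) is necessary, and it is implicit in the passage to symmetric operads in [1].

**Splitting wires.** Bijectivity entered only in the closure step of (a). Deleting that step proves the theorem for diagrams in which wires may split and source ports may go unused, as in [2, 10].
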